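\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\begin{document}
\title{Finite-time collapse in continuously measured quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum system measured continuously at fixed, finite coupling can undergo an exact von Neumann collapse in a finite time. We prove that a stochastic Schr\"odinger equation with this property, compatible with the usual measurement master equation, exists if and only if the populated spectrum of the observable is discrete and $\sum_n(1+a_n^2)^{-1}<\infty$. We give one, driven by two counters, whose collapse time is within a factor two of the shortest possible. For spectra with a gap, a variant attains the optimal long-time failure probability, prefactor included. If the conditional states may be mixed, the criterion becomes at most quadratic growth of the number of levels, and the best collapse time that a given gap guarantees has Kolmogorov's distribution.
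\end{abstract}

According to the projection postulate, a measurement leaves a system exactly in an eigenstate of the measured observable \cite{VN}. Dynamical theories replace the postulate by a stochastic Schr\"odinger equation whose average is a master equation with a coupling constant $\kappa$. Presilla and Tambini \cite{PT} recovered the collapse from the quantum state diffusion equation in the limit $t\to0$, $\kappa t\to\infty$. At finite $\kappa t$, however, their measurement multiplies each amplitude by a positive factor and removes none of them. We ask when the limit can be avoided without changing the master equation, and how long an exact collapse must then take.

The asymptotic collapse is by now well understood. Martingale methods give the Born and L\"uders rules at infinite time \cite{ABBH}, and exponential rates are known for large classes of finite-dimensional trajectories \cite{BP,RATES}. Pearle found that, in the reduction theories he considered, exponential decay of the coherences excludes reduction in a finite time \cite{PEARLE}. Brody and Hughston obtained a finite time by letting the coupling diverge \cite{BH}. On the other hand, a jump removes a component whose counting rate is zero \cite{BP}. This is the principle of the optical receivers that identify a coherent state without error by eliminating the alternatives one at a time \cite{BANASZEK,ENK,SIDHU}. The closest to our scheme is the feedback receiver of van Enk \cite{ENK}, which treats finitely many symmetric states and is optimal at small amplitude. A related receiver has the best exponent when errors are allowed \cite{NGT}. We take the elimination principle from these works. What we add is a necessary and sufficient condition valid for an arbitrary observable, a speed limit obeyed by every stochastic Schr\"odinger equation, and matching constructions whose bounds do not depend on the dimension.

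Consider first an observable $\hat A$ with finitely many distinct eigenvalues $a_n$, labelled in increasing order, and eigenprojections $\hat\Pi_n$ of any rank. Two integer \emph{markers} $n_-(t)\le n_+(t)$ start at the lowest and at the highest level. The state evolves according to
\begin{align}
d\ket{\psi}={}&\Big\{-\frac i\hbar\hat H-\frac12\sum_\pm\big(\hat L_\pm^2-\langle\hat L_\pm^2\rangle\big)\Big\}\ket\psi\,dt\nonumber\\
&+\sum_\pm\Big(\frac{\hat L_\pm}{\langle\hat L_\pm^2\rangle^{1/2}}-1\Big)\ket\psi\,dN_\pm ,
\qquad \hat L_\pm=\sqrt{\kappa w_\pm}\,(\hat A-a_{n_\pm}).
\label{SSE}
\end{align}
Here $N_\pm$ are counting processes with rates $\langle\hat L_\pm^2\rangle=\langle\psi|\hat L_\pm^2|\psi\rangle$, and the coefficients are evaluated just before time $t$. Until the markers meet, a count of $N_-$ raises $n_-$ by one and a count of $N_+$ lowers $n_+$ by one. The weights $w_\pm\ge0$ satisfy $w_-+w_+=1$ and may depend on the past record. Unless stated otherwise, $w_\pm=1/2$.

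By It\^o's rule, the drift of $\hat\sigma=\proj\psi$ is $-\frac i\hbar[\hat H,\hat\sigma]-\frac12\sum_\pm[\hat L_\pm,[\hat L_\pm,\hat\sigma]]$. The numbers $a_{n_\pm}$ drop out of the commutators. Hence $\hat\rho=\EE\,\hat\sigma$ obeys
\begin{equation}
\frac{d\hat\rho}{dt}=-\frac i\hbar[\hat H,\hat\rho]-\frac\kappa2\big[\hat A,[\hat A,\hat\rho]\big],
\label{ME}
\end{equation}
which is the master equation of Ref.~\cite{PT} with the same $\kappa$. We now set $\hat H=0$. In the interaction picture this covers all Hamiltonians commuting with $\hat A$, and we return to noncommuting ones at the end. For an arbitrary self-adjoint $\hat A$, the solution $\Phi_t(\hat\rho)$ of Eq.~(\ref{ME}) is then the average of $e^{ix\hat A}\hat\rho\,e^{-ix\hat A}$ over a centred Gaussian $x$ of variance $\kappa t$. It multiplies the coherence between two levels by
\begin{equation}
G_{mn}(t)=\exp\big[-\kappa t\,(a_m-a_n)^2/2\big].
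\end{equation}

To compare Eq.~(\ref{SSE}) with all its competitors, we call a \emph{selective measurement} any process of density operators $\hat\sigma(t)$, adapted to a filtration $\mathcal F_t$, such that $\hat\sigma(0)=\proj{\psi(0)}$ and
\begin{equation}
\EE\,[\hat\sigma(t)\,|\,\mathcal F_s]=\Phi_{t-s}(\hat\sigma(s)),\qquad 0\le s\le t .
\label{SEL}
\end{equation}
We call it \emph{pure} if each $\hat\sigma(t)$ has rank one almost surely. No regularity or Markov property is assumed. The pure class contains every stochastic Schr\"odinger equation that unravels Eq.~(\ref{ME}), with diffusion, jumps or adaptive detection, even if it is tailored to the initial state.

Let $\Lambda$ be the support of the spectral measure of $\hat A$ in the state $\ket{\psi(0)}$, and let $a_n$ be its atoms, with masses $p_n>0$. The mean of $\hat\sigma(t)$ is supported in the closed span of the vectors $f(\hat A)\ket{\psi(0)}$, and so, almost surely, is $\hat\sigma(t)$. Up to scalars, the only eigenvectors of $\hat A$ in this subspace are the L\"uders states $\ket n=\hat\Pi_n\ket{\psi(0)}/\sqrt{p_n}$. Since $\langle n|\hat\sigma(t)|n\rangle$ is a martingale with values in $[0,1]$, a state that has reached $\ket n$ stays there. We write
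\begin{equation}
\PP\big(\hat\sigma(t)=\proj n\big)=p_n\,q_n(t),\qquad
\varepsilon(t)=1-\sum_np_n\,q_n(t),
\end{equation}
so that $q_n(t)\le1$ is nondecreasing and $\varepsilon(t)$ is the \emph{failure probability}. The \emph{collapse time} $T$ is the infimum of the rational times at which the state is an eigenstate, and $\EE T=\int_0^\infty\varepsilon(t)\,dt$. If $T<\infty$ almost surely, then all $q_n(\infty)=1$, and both the Born rule and the L\"uders rule hold exactly.

The condition for this to be possible with pure states is
\begin{equation}
\Lambda\ \text{consists of isolated points}\quad\text{and}\quad\sum_n\frac1{1+a_n^2}<\infty .
\label{COND}
\end{equation}
When the points of $\Lambda$ are isolated, we label them in increasing order by an interval of integers. With independent exponential variables $\eta_m$ of mean one, we put
\begin{equation}
S_n^-=\sum_{m<n}\frac{\eta_m}{\kappa(a_m-a_n)^2},\qquad
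S_n^+=\sum_{m>n}\frac{\eta_m}{\kappa(a_m-a_n)^2}.
\end{equation}
Under condition (\ref{COND}) these sums have finite means. Our main result is the following.

\medskip\noindent
(I) {\it If condition (\ref{COND}) fails, every pure selective measurement has $T=\infty$ almost surely. If it holds, every pure selective measurement obeys
\begin{equation}
q_n(t)\le\PP\big(S_n^-+S_n^+\le t\big),
\label{LIMIT}
\end{equation}
while Eq.~(\ref{SSE}), with the markers running over $\Lambda$, defines one with $T<\infty$ almost surely and
\begin{equation}
q_n(t)=\PP\big(2\max(S_n^-,S_n^+)\le t\big).
\label{LAW}
\end{equation}
In particular, the infimum of the mean collapse time over all pure selective measurements satisfies
\begin{equation}
\tau\le\inf\EE T\le2\tau,\qquad \tau=\frac1\kappa\sum_np_n\sum_{m\ne n}\frac1{(a_m-a_n)^2},
\label{MEAN}
\end{equation}
and neither constant can be improved.}
\medskip

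Thus, for every outcome, Eq.~(\ref{SSE}) achieves by time $2t$ whatever any stochastic Schr\"odinger equation can achieve by time $t$. In the derivations we choose the unit of time so that $\kappa=1$.

We begin with Eq.~(\ref{LAW}) for finite $\Lambda$. Solving Eq.~(\ref{SSE}) along a given record, we find, up to a factor independent of $m$,
\begin{equation}
\langle m|\psi(t)\rangle\propto\sqrt{p_m}\,\prod_{\rm counts}(a_m-b)\,
\exp\Big[-\frac12\int_0^t\sum_\pm w_\pm(a_m-a_{n_\pm})^2ds\Big],
\label{AMPL}
\end{equation}
where $b$ is the eigenvalue that a marker leaves at the count. The amplitudes vanish outside $[n_-,n_+]$. Inside they are nonzero and have a common sign. Let $\PP_m$ be the law of the record when the markers move with rates $w_\pm(a_m-a_{n_\pm})^2$. The square of (\ref{AMPL}) is proportional to $p_m$ times the likelihood of the record under $\PP_m$. Up to a sign, therefore,
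\begin{equation}
\ket{\psi(t)}=\sum_m\sqrt{p_m(t)}\,\ket m ,
\label{BAYES}
\end{equation}
where $p_m(t)$ is the posterior probability of $m$ in the mixture $\PP=\sum_mp_m\PP_m$. The counting rates of this mixture are $\sum_mp_m(t)w_\pm(a_m-a_{n_\pm})^2=\langle\hat L_\pm^2\rangle$, so $\PP$ is the law of the record of Eq.~(\ref{SSE}). For $w_\pm=1/2$, the markers move independently under $\PP_n$ and stop at $n$, which they reach at times distributed as $2S_n^\pm$. The state collapses exactly when they meet. This proves Eq.~(\ref{LAW}).

If $\Lambda$ is infinite, one or both markers must enter from infinity, as the number of blocks does in Kingman's coalescent \cite{KINGMAN}. We define $\PP_n$ by letting the appropriate marker spend the time $2\eta_j/(a_j-a_n)^2$ at each level $j\ne n$, visiting the levels in order and stopping at $n$. By condition (\ref{COND}) these holding times are summable, so both markers are finite at every $t>0$. Let $\mathcal F_t$ be generated by their paths on $(0,t]$, and define $\PP$ and $\ket{\psi(t)}$ as in Eq.~(\ref{BAYES}).

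Fix $m$ and $n$. For large $k$, the joint laws of the holding times at the levels $|j|>k$ under $\PP_m$ and $\PP_n$ have Hellinger affinity
\begin{equation}
\prod_{|j|>k}\Big[1-\frac{(a_m-a_n)^2}{(a_j-a_m)^2+(a_j-a_n)^2}\Big].
\label{HELL}
\end{equation}
This product is positive, so the two laws are equivalent by Kakutani's theorem \cite{KAKUTANI}. Each of the finitely many other levels contributes a positive likelihood ratio as long as $m$ and $n$ both lie between the markers. Hence $p_m(s)>0$ exactly for $n_-(s)\le m\le n_+(s)$. The holding times are memoryless, so from any $s>0$ onwards the process is the finite one started from $\ket{\psi(s)}$. This gives Eq.~(\ref{LAW}), and Eqs.~(\ref{SSE}) and (\ref{SEL}) at positive times.

It remains to check Eq.~(\ref{SEL}) at $s=0$. For fixed $k$, with probability tending to one as $s\to0$, a marker entering from infinity is still at a level $|j|>k$ and a marker starting from a finite end has not moved. The record is then determined by the holding times at $|j|>k$. Since the product (\ref{HELL}) tends to one as $k\to\infty$, the variation norm $\|\PP_m-\PP_n\|_s$ on $\mathcal F_s$ tends to zero with $s$. Consequently
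\[
\EE\,|p_n(s)-p_n|\le p_n\sum_mp_m\|\PP_m-\PP_n\|_s\to0 ,
\]
and $\EE\,\hat\sigma(s)\to\hat\sigma(0)$ in trace norm. Letting $s\to0$ in $\EE\,\hat\sigma(t)=\Phi_{t-s}(\EE\,\hat\sigma(s))$ completes the construction.

We turn to the obstructions. Suppose that a selective measurement, pure or not, has $q_n(t)>0$ for some $n$ and $t>0$. Then
\[
p_nq_n(t)\proj n\le\Phi_t(\hat\sigma(0))=\sum_{k\ge0}\proj{v_k},\qquad
\ket{v_k}=\sqrt{\frac{t^k}{k!}}\,\hat A^ke^{-t\hat A^2/2}\ket{\psi(0)} .
\]
By Douglas' lemma \cite{DOUGLAS}, an inequality $\proj v\le VV^*$ with $V$ bounded puts $\ket v$ in the range of $V$. Thus $\ket n=\sum_kc_k\ket{v_k}$ with $c\in\ell^2$. In other words, $\ket n=f(\hat A)e^{-t\hat A^2/2}\ket{\psi(0)}$, where $f(z)=\sum_kc_k\sqrt{t^k/k!}\,z^k$ is entire and $|f(z)|\le\|c\|\,e^{t|z|^2/2}$. This function is nonzero at $a_n$ and vanishes on the rest of $\Lambda$. Jensen's formula then shows that the points of $\Lambda$ are isolated and that
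\begin{equation}
\#\big(\Lambda\cap[-r,r]\big)=O(r^2),\qquad r\to\infty .
\label{COUNT}
\end{equation}

Purity imposes more, because in a short time a pure state can lose essentially one level only, and the levels compete for the available time. To prove this, fix $n$ and a finite set $F$ of levels different from $n$, and write $d_m=a_m-a_n$. The constants in the $O$ symbols below depend only on the $d_m$ with $m\in F$. Let $\ket\phi$ and $\ket{\phi'}$ be the states at times $s$ and $s+h$. Let $B$ and $B'$ be the sets of levels of $F$ on which they have nonzero amplitude. We work conditionally on $\mathcal F_s$ and assume $\langle n|\phi\rangle\ne0$. By Eq.~(\ref{SEL}), $B'\subset B$ almost surely, and the ratios $X_m=\langle m|\phi'\rangle/\langle m|\phi\rangle$, $m\in B\cup\{n\}$, satisfy $\EE X_l\overline{X_m}=G_{lm}(h)$. For $m\in B$ put $Y_m=(X_m-X_n)/d_m$. Then
\begin{equation}
\EE\,Y_l\overline{Y_m}=\frac{G_{lm}(h)-G_{ln}(h)-G_{mn}(h)+1}{d_ld_m}=h+O(h^2),
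\label{YY}
\end{equation}
and therefore $\EE|Y_l-Y_m|^2=O(h^2)$.

Consider the probability $\mathbf Q=|X_n|^2\PP$. If two levels $l\ne m$ of $B$ are both lost, then $Y_l-Y_m=X_n(d_m^{-1}-d_l^{-1})$. This event thus has $\mathbf Q$-probability $O(h^2)$. Let $Z_m$ be the event that $m$ is the only level of $B$ which is lost. These events are disjoint, and $|Y_m|^2=|X_n|^2/d_m^2$ on $Z_m$. For any $l\in B$, the triangle inequality in $L^2(\PP)$ gives
\begin{align}
\sum_{m\in B}\frac{\mathbf Q(Z_m)}{d_m^2}=\Big\|\sum_{m\in B}1_{Z_m}Y_m\Big\|^2
&\le\Big(\|Y_l\|+\sum_{m\in B}\|Y_m-Y_l\|\Big)^2\nonumber\\
&\le h+O(h^{3/2}).
\label{BUDGET}
\end{align}

For $x\ge0$ let $u(B,x)$ be the probability that $\sum_{m\in B}\eta_m/d_m^2\le x$, with $u(\emptyset,x)=1$. For \emph{every} $m\in B$ we have
\[
\partial_xu(B,x)=d_m^2\,\big[u(B\setminus\{m\},x)-u(B,x)\big]\ge0 ,
\]
which also shows that $\partial_x u$ and $\partial_x^2u$ are bounded. Together with Eq.~(\ref{BUDGET}) this yields
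\begin{align*}
\EE\,|X_n|^2u(B',x)&\le u(B,x)+\partial_xu(B,x)\sum_{m\in B}\frac{\mathbf Q(Z_m)}{d_m^2}+O(h^2)\\
&\le u(B,x+h)+O(h^{3/2}),
\end{align*}
and the same bound is trivial for $B=\emptyset$. It follows that the mean of $|\langle n|\psi(s)\rangle|^2\,u(B(s),t-s)$ grows by at most $O(h^{3/2})$ in a step $h$. Trajectories with $\langle n|\phi\rangle=0$ contribute nothing at either end of the step. We sum over $t/h$ steps and let $h\to0$. At $s=t$ the quantity equals one on the event of collapse to $\ket n$, so
\[
p_nq_n(t)\le p_n\,u(F,t).
\]
Letting $F$ exhaust the levels different from $n$ proves Eq.~(\ref{LIMIT}) whenever the points of $\Lambda$ are isolated. If the series in (\ref{COND}) diverges, then $\EE\,e^{-S_n^--S_n^+}=\prod_{m\ne n}(1+d_m^{-2})^{-1}=0$, and all $q_n(t)$ vanish. Equation (\ref{MEAN}) follows from Eqs.~(\ref{LIMIT}) and (\ref{LAW}) by integration, and we check its constants below. For finite $\Lambda$ and any one prescribed $n$, the bound (\ref{LIMIT}) is attained by taking $w_-=1$ until $n_-=n$, and $w_+=1$ afterwards.

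Much more can be said when $\Lambda$ has a gap, that is, when $a_{n+1}-a_n\ge\Delta>0$ for all $n$. Put $\theta=\kappa\Delta^2t$ and
\begin{equation}
K(\theta)=\sum_{k\in\mathbb Z}(-1)^ke^{-k^2\theta/2},\qquad
D(t)=2\sum_n\sqrt{p_np_{n+1}}\;G_{n,n+1}(t).
\end{equation}
In the variable $\sqrt\theta/2$, the function $K$ is Kolmogorov's distribution function.

\medskip\noindent
(II) {\it For every spectrum with gap $\Delta$, finite or infinite, and every initial state, Eq.~(\ref{SSE}) with equal weights gives
\begin{equation}
q_n(t)\ge K(\theta)^2,\qquad\varepsilon(t)\le4e^{-\theta/2},\qquad\EE T<\frac5{\kappa\Delta^2}.
\label{GAP}
\end{equation}
Every selective measurement, pure or not, obeys the first of the inequalities
\begin{equation}
D(t)-6(1+\theta)e^{-\theta}\le\varepsilon(t)\le D(t)+6(1+\theta)e^{-\theta},
\label{SHARP}
\end{equation}
and Eq.~(\ref{SSE}) with a suitable choice of weights obeys the second for all $t$.}
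\medskip

If there are at least two levels and $\Delta$ is the infimum of the spacings, some term of $D(t)$ has an exponential decay rate smaller than that of $e^{-\theta}$. The ratio of the failure probability of Eq.~(\ref{SSE}) to the smallest possible one then tends to one as $t\to\infty$.

The variable $2\sum_{k\ge1}\eta_k/k^2$ has Laplace transform $\pi\sqrt{2s}/\sinh(\pi\sqrt{2s})$, distribution function $K$ and mean $\pi^2/3$ \cite{BPY}. Since $|a_{n\pm k}-a_n|\ge k\Delta$, it stochastically dominates $2\Delta^2S_n^\pm$. Equation (\ref{LAW}) gives $q_n\ge K^2$. The other two bounds in (\ref{GAP}) follow from $K\ge1-2e^{-\theta/2}$ and $\int_0^\infty\min(1,4e^{-\theta/2})\,d\theta=2+4\ln2$.

For the lower bound in (\ref{SHARP}), note that the trajectories which have not collapsed contribute to the mean state the positive operator
\begin{equation}
\hat R(t)=\Phi_t(\hat\sigma(0))-\sum_np_nq_n(t)\proj n .
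\label{REST}
\end{equation}
Taking its expectation in $\sum_{|n|\le k}(-1)^n\ket n$ and letting $k\to\infty$, we get
\begin{equation}
1-\varepsilon(t)\le\sum_{m,n}(-1)^{m-n}\sqrt{p_mp_n}\,G_{mn}(t).
\label{ALT}
\end{equation}
The terms with $|m-n|\le1$ sum to $1-D(t)$, and the other terms with $m-n$ odd are negative. By the Cauchy--Schwarz inequality, the terms with $|m-n|=2k$ sum to at most $2e^{-2k^2\theta}$. For $\theta\ge1$ this gives $\varepsilon\ge D-3e^{-2\theta}$, which is more than required. For $\theta\le1$ the left side of (\ref{SHARP}) is negative, because $D\le2$.

For the upper bound we keep $w_\pm=1/2$ until the time $U$ at which only two levels are left. They are adjacent. Let $d\ge\Delta$ be their distance and $p\ge p'$ their populations at time $U$. We give full weight to the marker of the less populated level until the populations become equal, which in the absence of a count takes the time $x_0=d^{-2}\ln(p/p')$. Then we return to equal weights. The probability $g(x)$ of no count up to time $U+x$ is $p'+pe^{-d^2x}$ for $x\le x_0$, and $2\sqrt{pp'}\,e^{-d^2x/2}$ afterwards. This is the two-state optimum of Jaeger and Shimony \cite{JS}. For $x\le x_0$ the difference of the two expressions is $(\sqrt p\,e^{-d^2x/2}-\sqrt{p'})^2\le e^{-d^2x}$, so that for all $x$
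\begin{equation}
g(x)\le2\sqrt{pp'}\,e^{-d^2x/2}+e^{-\Delta^2x}.
\label{TWO}
\end{equation}
With $x=t-U$, the first term is the conditional mean, given the record up to $U$, of $2\sum_n\langle n|\hat\sigma(t)|n+1\rangle$. This quantity is nonnegative on every trajectory by Eq.~(\ref{BAYES}), and its total mean is $D(t)$. Hence
\[
\varepsilon(t)\le D(t)+\PP(U>t)+\EE\big[e^{-\Delta^2(t-U)};U\le t\big]
=D(t)+\PP(\Delta^2U+\eta_1>\theta),
\]
with $\eta_1$ independent of $U$.

While $n_+-n_-=k\ge2$, the total counting rate is at least $k^2\Delta^2/4$ whatever the past, since with equal weights
\begin{equation}
\hat L_-^2+\hat L_+^2\ge(a_{n_+}-a_{n_-})^2/4 .
\label{RATE}
\end{equation}
Each count lowers $k$ by one. Thus $\Delta^2U+\eta_1$ is stochastically dominated by $\eta_1+\eta_2+W$, where $W=\sum_{k\ge3}4\eta_k/k^2$. For infinite $\Lambda$ we apply this from a time $s>0$ and let $s\to0$. Finally, $\PP(\eta_1+\eta_2>y)\le(1+\theta)e^{-y}$ for all real $y\le\theta$, and $\EE\,e^W=\prod_{k\ge3}k^2/(k^2-4)=6$. Taking $y=\theta-W$ completes the proof of (II).

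The constants in Eq.~(\ref{MEAN}) are fixed by two-level systems. For equal populations, Eq.~(\ref{ALT}) gives $\varepsilon(t)\ge e^{-\theta/2}$ and so $\EE T\ge2\tau$. For populations $p$ and $p'$, Eq.~(\ref{TWO}) gives $\EE T\le(1+4\sqrt{pp'})\,\tau$, which tends to $\tau$ as $p'\to0$.

An apparatus may also keep part of its information in quantum form before reading it, in which case the conditional state of the system is mixed. This freedom changes the criterion.

\medskip\noindent
(III) {\it A selective measurement, not necessarily pure, with $T<\infty$ almost surely exists if and only if Eq.~(\ref{COUNT}) holds. For every spectrum with gap $\Delta$ and every initial state, there is one with
\begin{equation}
q_n(t)=K(\theta)\quad\text{for all $n$ and $t>0$},\qquad\EE T=\frac{\pi^2}{3\kappa\Delta^2}.
\label{KOLM}
\end{equation}
At no time can a larger collapse probability be guaranteed for all such spectra and states.}
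\medskip

For example, let all the levels $a_n=n^\alpha$, $n\ge1$, be populated. For $\alpha>1/2$, Eq.~(\ref{SSE}) produces a collapse in finite time. For $0<\alpha<1/2$, no selective measurement does. For $\alpha=1/2$ a collapse in finite time is possible, but no stochastic Schr\"odinger equation describes it.

The necessity of (\ref{COUNT}) was shown above. For the constructions, let $q_n(t)$ be nondecreasing right-continuous functions with $q_n(0)=0$ and $q_n(\infty)=1$, such that
\begin{equation}
\sum_{m,n}\overline{c_m}\,c_n\,G_{mn}(t)\ge\sum_nq_n(t)\,|c_n|^2
\label{GRAM}
\end{equation}
for all $t$ and all finitely supported $c$. At a single time, this is the known condition for the unambiguous discrimination of states with Gram matrix $G$ \cite{DG}. Kawakubo and Koike studied the countable case, including lattices of coherent states \cite{KK}. Here one process realizes the probabilities $q_n(t)$ at all times. Draw an outcome $J$ and a time $T$ with $\PP(J=n,\,T\le t)=p_nq_n(t)$, and reveal $J$ at time $T$. The operator (\ref{REST}) is positive by (\ref{GRAM}), and its trace is $\PP(T>t)$. Set $\hat\sigma(t)=\hat R(t)/{\rm Tr}\,\hat R(t)$ before $T$, and $\hat\sigma(t)=\proj J$ from $T$ on. Since $\Phi_t$ fixes each $\proj n$,
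\[
\Phi_{t-s}(\hat R(s))=\hat R(t)+\sum_np_n\,[q_n(t)-q_n(s)]\proj n ,
\]
and Eq.~(\ref{SEL}) follows. It remains to find the functions $q_n$.

Assume (\ref{COUNT}) and fix $n$. For some $C$ and all $r>0$, at most $Cr^2$ levels $m\ne n$ have $|d_m|\le r$. The product $f(z)=\prod_{m\ne n}(1-z^4/d_m^4)$ is then entire, and
\[
\ln|f(z)|\le\int_0^\infty Cr^2\,\frac{4|z|^4\,dr}{r\,(r^4+|z|^4)}=\pi C|z|^2 .
\]
In the Bargmann space with squared norm $(t/\pi)\int|f|^2e^{-t|z|^2}d^2z$, we thus have $\|f\|^2\le t/(t-2\pi C)$ for $t>2\pi C$. The normalized reproducing kernels $e_m(z)=\exp(td_mz-td_m^2/2)$ have Gram matrix $G(t)$ and satisfy $\langle e_m,f\rangle=\delta_{mn}$. Let $f_n$ be the projection of $f$ on their closed span. That span is determined by $G(t)$ up to isometry, so all the $f_n$ can be regarded as vectors of one space.

As $t\to\infty$ we have $\|f_n-e_n\|^2=\|f_n\|^2-1\to0$. For fixed $k$, the Gram matrix of the $f_n$ with $|n|\le k$ therefore tends to the identity. Moreover, $c_n=\langle f_n,\sum_mc_me_m\rangle$. Hence there are times $0<t_1<t_2<\dots$, tending to infinity, such that
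\[
\Big(1-\frac1k\Big)\sum_{|n|\le k}|c_n|^2\le\Big\|\sum_mc_me_m\Big\|^2,\qquad t\ge t_k .
\]
Take $q_n(t)=1-1/k$ for $t_k\le t<t_{k+1}$ and $|n|\le k$, and $q_n(t)=0$ otherwise. These functions have all the required properties.

For Eq.~(\ref{KOLM}) we use the minorant method of Beurling and Selberg. Carneiro, Littmann and Vaaler proved the following (Ref.~\cite{CLV}, Theorems 2 and 4). For each $\lambda>0$ there is an integrable real function $\ell(x)\le e^{-\pi\lambda x^2}$ such that $\int\ell(x)e^{2\pi ixy}dx=0$ for $|y|\ge1$ and
\[
\int\ell(x)\,dx=\lambda^{-1/2}\sum_{k\in\mathbb Z}(-1)^ke^{-\pi k^2/\lambda}.
\]
With $\lambda=2\pi/\theta$, the left side of (\ref{GRAM}) equals
\[
\sqrt\lambda\int e^{-\pi\lambda x^2}\Big|\sum_nc_ne^{2\pi ixa_n/\Delta}\Big|^2dx .
\]
Replacing the Gaussian by $\ell$ does not increase the integral and removes the cross terms. What is left is $K(\theta)\sum_n|c_n|^2$, which proves Eq.~(\ref{KOLM}). Conversely, for $M$ equally populated levels with constant spacing $\Delta$, the right side of (\ref{ALT}) is $\sum_{|k|<M}(1-|k|/M)(-1)^ke^{-k^2\theta/2}$. This tends to $K(\theta)$ as $M\to\infty$, and (III) is proved.

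We now allow a bounded Hamiltonian that does not commute with $\hat A$. Let $\hat A$ have finitely many distinct eigenvalues, with gap $\Delta$. We run Eq.~(\ref{SSE}) with equal weights over all of them and stop at the time $T$ when the markers meet. Their common position $J$ is the result of the measurement. The impulsive limit of Ref.~\cite{PT} is then replaced by the estimate
\begin{equation}
\sum_n\Big\|\EE\big[\hat\sigma(T);\,J=n\big]-\hat\Pi_n\hat\sigma(0)\hat\Pi_n\Big\|_1\le\frac{14\,\|\hat H\|}{\hbar\kappa\Delta^2},
\label{HAM}
\end{equation}
which holds for every $\kappa$, every initial state and any number of levels.

To derive it, let $\hat M_H(\omega)$ be the time-ordered product of the jump operators and of the propagators $\exp[-x(i\hat H/\hbar+\frac12\sum_\pm\hat L_\pm^2)]$ along a complete record $\omega$. We equip records with Lebesgue measure on the times of the counts and counting measure on their types. By Eq.~(\ref{RATE}) the markers meet almost surely. So, from any position of the markers, $\ket\phi\mapsto\hat M_H(\cdot)\ket\phi$ is an isometry into the square-integrable functions of the record. Duhamel's formula reads
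\[
\hat M_H(\omega)-\hat M_0(\omega)=-\frac i\hbar\int_0^{T(\omega)}\hat M_H(\omega_{>s})\,\hat H\,\hat M_0(\omega_{\le s})\,ds .
\]
Apply the integrand to $\ket{\psi(0)}$ and integrate its squared norm first over $\omega_{>s}$. By the isometry, the result is at most $\|\hat H\|^2$ times the probability that $T>s$ when $\hat H=0$. The proof of (\ref{GAP}) bounds that probability by $4e^{-\Delta^2s/2}$, also when some levels are not populated. Minkowski's inequality gives
\[
\big\|(\hat M_H-\hat M_0)\ket{\psi(0)}\big\|\le\frac{\|\hat H\|}\hbar\int_0^\infty\min\big(1,2e^{-\Delta^2s/4}\big)\,ds=\frac{(4+4\ln2)\|\hat H\|}{\hbar\Delta^2}.
\]
The projectors on these two unit vectors differ in trace norm by at most twice this number. Reading $J$ and discarding the rest of the record cannot increase the difference, and for $\hat H=0$ it gives exactly the operators $\hat\Pi_n\hat\sigma(0)\hat\Pi_n$. This proves Eq.~(\ref{HAM}).

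Equation (\ref{SSE}) corresponds to a simple model of the apparatus, in the standard framework of photodetection \cite{WM}. The system is coupled through $\sqrt\kappa\,\hat A$ to a field initially in the vacuum, so that the level $a_n$ emits a coherent beam of amplitude $\sqrt\kappa\,a_n$. A beam splitter divides the light in the proportions $w_\pm$. Two local oscillators cancel the amplitudes of the lowest and of the highest level not yet excluded, and a photon counter follows each of them. In this language, (II) says that linear optics with feedback discriminates collinear coherent states without error, for any priors, with an inconclusive probability that is asymptotically optimal at large amplitude.

This realization has definite limits. It uses a vacuum field in place of the hot reservoir of Ref.~\cite{PT}, because thermal photons and dark counts would spoil the exact exclusion of a level. Losses only slow the markers down. For infinite $\Lambda$ the process is an idealization, since a local oscillator has unbounded amplitude as $t\to0$. The impossibility statements and the lower bounds are free of these restrictions, as they rest on Eq.~(\ref{SEL}) alone. The exact value of the least mean collapse time within the interval (\ref{MEAN}) remains open for a general spectrum.

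\end{document}
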